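\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Geodesic webs of maximal rank and non-commuting quadratic integrals in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize Stäckel metrics of any dimension $n$ and any signature by geodesic webs of maximal rank, with optimal bounds on the rank and on the number of geodesic foliations. We then describe all metrics with $n$ linearly independent quadratic integrals that have common principal directions, without assuming that the integrals commute. These metrics are warped products over a Stäckel base. In the Riemannian case the fibres are built from lines, compact simple Lie groups and 7-spheres. Such a metric must be of Stäckel type if $n\le 3$, or if it is definite and $n\le 7$. For every other signature there is a counterexample.
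\bigskip

\noindent MSC: 53A60, 37J35, 70H06.

\bigskip

\noindent{\bf Keywords}: web rank, Killing tensor, Stäckel metric, absolute parallelism.
\end{abstract}

\section{Introduction}

The metrics found by Stäckel \cite{S-91} are those whose Hamilton--Jacobi equation separates in orthogonal coordinates. In dimension $n$, their geodesic flows have $n$ commuting integrals that are quadratic in momenta and diagonal in these coordinates. Eisenhart \cite{E-34} showed that, under a condition of simple eigenvalues, this property is characteristic.

The hypotheses of Eisenhart's theorem have been weakened several times. It is enough for the integrals to be diagonal in a frame, by the work of Kalnins and Miller \cite{KM-80} (see also \cite{K-97,BCR-02}). The condition on the eigenvalues was removed by Agafonov \cite[Theorem 2]{A-24} for $n=3$, and by Agafonov and Matveev \cite{AM-25} for all $n$ and all signatures. Bolsinov, Konyaev and Matveev \cite{BKM-26} recently solved the corresponding problem for Killing tensors that commute as operators but are not diagonalizable. In all these theorems the integrals are assumed to be in involution. That this assumption matters is seen already in dimension three, on the groups $SO(3)$ and $SO(2,1)$ \cite[Section 5, Remark 1]{A-24}.

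A different characterization, by webs, is due to Agafonov (see \cite{A-21} for surfaces). Theorem 1 of \cite{A-24} concerns a Riemannian 3-manifold with four geodesic foliations, permuted by the reflections in three orthogonal integrable plane distributions. If one of the foliations and the three distributions form a web of rank two, then the metric is of Stäckel type.

In this paper we extend the web theorem to all dimensions under weaker hypotheses, and we remove involutivity from Eisenhart's theorem. Let $g$ be a metric of any signature on a manifold $M$ of dimension $n\ge2$. An orthogonal frame $X_1,\dots,X_n$ defines hyperplane distributions $\pi_i=X_i^\perp$, which we call {\it mirrors}. They need not be integrable. Let $\tau$ be a non-null direction field transversal to all mirrors. The group generated by the reflections in the mirrors carries $\tau$ to $2^{n-1}$ direction fields $\tau_\eps$, which form a {\it symmetric web}. A direction field is {\it geodesic} if its integral curves are geodesics. The {\it rank} of the web $w=(\pi_1,\dots,\pi_n,\tau)$ is the dimension of its space of abelian relations (Definition \ref{defrank}). It never exceeds $n-1$.

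\begin{theorem}\label{web}
Suppose that
\begin{enumerate}
\item some $n$ linearly independent fields of the symmetric web are geodesic,
\item the rank of $w$ is $n-1$.
\end{enumerate}
Then the mirrors are integrable, all the fields $\tau_\eps$ are geodesic, the metric is of Stäckel type, and the mirrors are tangent to the Stäckel coordinate hypersurfaces. Every Stäckel coordinate system arises in this way. Neither of the numbers $n$ and $n-1$ can be lowered.
\end{theorem}

For $n=3$, this shows that the integrability hypothesis of \cite[Theorem 1]{A-24} is superfluous and that three geodesic foliations suffice.

Non-integrable mirrors do occur if closedness of the forms in an abelian relation is required only along the normals to the mirrors. This gives the {\it weak rank} (Definition \ref{defrank}), which equals the rank when the mirrors are integrable. Our second result classifies the geodesic symmetric webs of maximal weak rank. A {\it Killing frame} is an orthonormal frame of Killing vector fields. A {\it separable potential} of a Stäckel metric $\sum_b (dx^b)^2/h_b$ is a function $c+\sum_b h_bU_b(x^b)$ with constant $c$.

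\begin{theorem}\label{class}
For given mirrors, the following conditions are equivalent near any point.
\begin{enumerate}
\item[(a)] There is a symmetric web such that all the fields $\tau_\eps$ are geodesic and the weak rank of $w$ is $n-1$.
\item[(b)] The geodesic flow has $n$ quadratic integrals that are linearly independent over $\mathbb R$ and diagonal in the frame $X_1,\dots,X_n$.
\item[(c)] There is a decomposition $M=B\times N_1\times\dots\times N_s$ with
\begin{equation}\label{warped}
g=g_B+\frac{g_1}{V_1}+\dots+\frac{g_s}{V_s},
\end{equation}
where $g_B$ is a Stäckel metric on $B$, the $V_\nu$ are nowhere vanishing separable potentials of $g_B$, and each $(N_\nu,g_\nu)$ has a Killing frame. Up to order and scaling, the $X_i$ are the Stäckel coordinate fields of $B$ and the fields of these Killing frames.
\end{enumerate}
Here $B$ may be a point and $s$ may be zero. The integrals in (b) commute if and only if all mirrors are integrable, and this holds if and only if one can take $s=0$.
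\end{theorem}

The last sentence recovers the theorem of \cite{AM-25}. In the Riemannian case, a theorem of Cartan and Schouten makes the list of fibres explicit (Theorem \ref{riem}). A metric (\ref{warped}) may still have Stäckel coordinates that are not adapted to the mirrors. So one can ask whether (b) alone forces the metric to be of Stäckel type. Our third result gives the complete answer.

\begin{theorem}\label{threshold}
Let $g$ satisfy condition (b). If $n\le3$, or if $g$ is definite and $n\le7$, then $g$ is of Stäckel type near every point. For every other signature there is a metric that satisfies (b) and is not of Stäckel type on any open set.
\end{theorem}

We work on connected, sufficiently small open sets. All objects, including coordinates, are real and $C^\infty$.

\section{Stäckel metrics and symmetric geodesic webs}

Orthogonal coordinates, with $g=\sum_i(dx^i)^2/h_i$, are {\it Stäckel coordinates} if there is an invertible $n\times n$ matrix $\varphi_{i\alpha}(x^i)$ such that
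\begin{equation}\label{stackel}
\sum_i h_i\,\varphi_{i\alpha}(x^i)=const,\qquad \alpha=1,\dots,n.
\end{equation}
A linear change of the columns makes the constants equal to $1,0,\dots,0$, and Cramer's rule then gives the usual formula for $g$. The property is preserved by changes $x^i\mapsto\tilde x^i(x^i)$. Differentiating (\ref{stackel}) by $x^j$ and $x^k$ and eliminating the derivatives of $\varphi$, one gets the equations of Levi-Civita \cite{L-04}:
\begin{equation}\label{LC}
\partial_jb_{ki}=b_{jk}b_{ki}+b_{kj}b_{ji}-b_{ji}b_{ki}\quad (j\ne k),\qquad\mbox{where } b_{ji}=\partial_j\ln|h_i|.
\end{equation}

For an orthogonal frame $X_i$, denote by $\theta^i$ the dual coframe and by $u_i=\langle p,X_i\rangle$ the momenta. Put
$$
h_i=\frac1{g(X_i,X_i)},\qquad T_{ijk}=g([X_i,X_j],X_k),
$$
so that $[X_i,X_j]=\sum_kh_kT_{ijk}X_k$. The Hamiltonian is $H=\frac12\sum_ih_iu_i^2$. Along the geodesic flow, a function $f$ on $M$ and the momenta evolve by
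\begin{equation}\label{flow}
\dot f=\sum_jh_ju_jX_jf,\qquad
\dot u_i=\sum_{j,k}h_jh_kT_{jik}u_ju_k-\frac12\sum_jX_i(h_j)u_j^2.
\end{equation}
We call the frame {\it skew} if $T_{ijk}$ is skew-symmetric in all three indices.

Given $\tau$, choose a vector field $v$ along $\tau$ with $g(v,v)=\pm1$ and rescale the frame so that $g(v,X_i)=1$. We say that the new frame is {\it adapted} to $\tau$. In this frame $\sum_ih_i=\pm1$, and $\tau_\eps$ is spanned by
$$
v_\eps=\sum_i\eps_ih_iX_i,\qquad \eps\in\{1,-1\}^n .
$$

\begin{lemma}\label{geod}
In an adapted frame, $\tau_\eps$ is geodesic if and only if
\begin{equation}\label{geodeq}
\sum_{j,k}\eps_j\eps_kh_jh_kT_{ijk}=0,\qquad i=1,\dots,n.
\end{equation}
All the fields $\tau_\eps$ are geodesic if and only if the frame is skew.
\end{lemma}
{\it Proof:} The form dual to $v_\eps$ is $\alpha_\eps=\sum_k\eps_k\theta^k$. Since $g(v_\eps,v_\eps)$ is a nonzero constant, $\tau_\eps$ is geodesic if and only if $\nabla_{v_\eps}v_\eps=0$. For the same reason $g(\nabla_{v_\eps}v_\eps,X_i)=d\alpha_\eps(v_\eps,X_i)$, which is the left side of (\ref{geodeq}).

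A skew frame satisfies (\ref{geodeq}). Conversely, the functions $1$ and $\eps_j\eps_k$, $j<k$, are linearly independent on $\{1,-1\}^n$. So if (\ref{geodeq}) holds for all $\eps$, then $T_{ijk}+T_{ikj}=0$ for $j\ne k$. Taking $k=i$ gives $T_{iji}=0$. Hence $T_{jii}=0$ for all $i,j$, and $T$ is skew.
\epf

For a given frame, let $\cK$ be the space of integrals of the form $K=\sum_ik_iu_i^2$. Let $\cF$ be the space of $n$-tuples of functions $f=(f_1,\dots,f_n)$ with
\begin{equation}\label{F}
X_jf_i=0\quad(j\ne i),\qquad \sum_ih_if_i=const.
\end{equation}
Given the first group of equations, the last one is equivalent to
\begin{equation}\label{F2}
h_jX_jf_j=-\sum_iX_j(h_i)f_i,\qquad j=1,\dots,n.
\end{equation}

\begin{lemma}\label{dual}
An element of $\cK$ or of $\cF$ is determined by its value at one point of $M$, so both spaces have dimension at most $n$. For a skew frame, $\dim\cK=n$ if and only if $\dim\cF=n$.
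\end{lemma}
{\it Proof:} For $\cK$ we argue as in \cite{AM-25}. We have
$$
\dot K=\sum_{i,j}h_jX_j(k_i)u_ju_i^2+2\sum_ik_iu_i\dot u_i .
$$
The monomials $u_ju_i^2$ are pairwise distinct, so $\dot K=0$ expresses every $X_jk_i$ linearly in $k_1,\dots,k_n$. Thus $k$ satisfies a homogeneous linear ODE along every curve. The same is true of $f$, because (\ref{F}) and (\ref{F2}) read
$$
df=-\Omega^{\top}f,\qquad \Omega_{ij}=\frac{X_jh_i}{h_j}\,\theta^j .
$$
For a skew frame, the first sum in the formula for $\dot u_i$ vanishes. Then $\dot K=0$ is equivalent to $h_jX_jk_i=k_jX_jh_i$ for all $i,j$, that is, to $dk=\Omega k$. The inverse transpose of a fundamental matrix of either system is a fundamental matrix of the other.
\epf

\section{Webs of maximal rank}

\begin{definition}\label{defrank}
Let $\sigma_1,\dots,\sigma_n$ be one-forms such that $\sigma_i$ vanishes on $\pi_i$ and $\sigma_1+\dots+\sigma_n$ vanishes on $\tau$. They form an abelian relation of $w$ if $d\sigma_i=0$ for all $i$, and a weak abelian relation if $d\sigma_i(X_i,\cdot)=0$ for all $i$. The dimensions of the spaces of these relations are the rank and the weak rank of $w$.
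\end{definition}

Adjoining the form $-\sum_i\sigma_i$, one recovers the abelian relations of \cite{A-24}. If $\pi_i$ is integrable, then $d\sigma_i$ restricts to zero on $\pi_i$. So for integrable mirrors the two notions coincide.

\begin{lemma}\label{rank}
The weak rank of $w$ is at most $n-1$. If the rank is $n-1$, then all mirrors are integrable. If the adapted frame is skew, then the weak rank equals $\dim\cF-1$.
\end{lemma}
{\it Proof:} Write $\sigma_i=f_i\theta^i$ in the adapted frame. The conditions for a weak relation are
\begin{equation}\label{weak}
X_jf_i=h_iT_{jii}f_i\quad(j\ne i),\qquad\sum_ih_if_i=0 .
\end{equation}
Applying $X_j$ to the last equation, we express $X_jf_j$ linearly in $f$ as well. Hence evaluation at any point embeds the space of weak relations into the hyperplane $\sum_ih_if_i=0$ of $\mathbb R^n$.

If the rank is $n-1$, the values of the abelian relations fill this hyperplane. No coordinate $f_i$ vanishes identically on it, since $n\ge2$ and all $h_j\ne0$. So near every point each $\pi_i$ is the kernel of a closed form.

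For a skew frame $T_{jii}=0$, and (\ref{weak}) describes the kernel of the functional $f\mapsto\sum_ih_if_i$ on $\cF$. This functional is nonzero on $(1,\dots,1)\in\cF$.
\epf

The webs themselves come from level sets of the integrals, as in \cite{A-24}.

\begin{proposition}\label{level}
Condition (b) of Theorem \ref{class} implies condition (a).
\end{proposition}
{\it Proof:} By Lemma \ref{dual}, the given integrals $K_\alpha=\sum_ik_{\alpha i}u_i^2$ form a basis of $\cK$, and the matrix $(k_{\alpha i})$ is invertible at every point. Note that $H\in\cK$. At the given point choose a non-null covector with all $u_i\ne0$. Over a neighbourhood of the point, the common level set of the $K_\alpha$ through this covector has equations $u_i^2=a_i^2$ with positive functions $a_i$. It is the disjoint union of the graphs of the forms $\sum_i\eps_ia_i\theta^i$. Each graph is invariant under the flow, so the dual vector fields are geodesic. They are non-null and form a symmetric web. Its adapted frame is skew by Lemma \ref{geod}, and the weak rank is $n-1$ by Lemmas \ref{dual} and \ref{rank}.
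\epf

\section{From webs of maximal rank to Stäckel metrics}

{\bf Proof of Theorem \ref{web}:} Take the adapted frame. The mirrors are integrable by Lemma \ref{rank}, so $T_{ijk}=0$ for distinct $i,j,k$. After multiplication by $\eps_i$, equation (\ref{geodeq}) becomes linear in $\eps$:
$$
\sum_{j\ne i}h_ih_jT_{iji}\,\eps_j+\Big(\sum_jh_j^2T_{ijj}\Big)\eps_i=0 .
$$
By the first hypothesis it holds for $n$ linearly independent vectors $\eps$. Therefore $T_{iji}=0$ for all $i,j$, and $T=0$. Hence $X_i=\partial/\partial x^i$ in some coordinates, and all $\tau_\eps$ are geodesic by Lemma \ref{geod}. By Lemma \ref{rank}, $\dim\cF=n$. The elements of a basis of $\cF$ are the columns of an invertible matrix $\varphi_{i\alpha}(x^i)$ satisfying (\ref{stackel}).

Conversely, a Stäckel coordinate frame is skew and has $\dim\cF=n$. Lemma \ref{dual} and Proposition \ref{level} give a geodesic symmetric web of weak rank $n-1$. The mirrors are integrable, so this is also the rank. The two bounds are shown to be optimal in Section \ref{sharp}.
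\epf

\section{Quadratic integrals with non-integrable mirrors}\label{secclass}

{\bf Proof of Theorem \ref{class}:} We already know that (b) implies (a).

Assume (c), and let $V_\nu=c_\nu+\sum_bh_bU_{\nu b}(x^b)$. Take the frame formed by the coordinate fields $\partial_b$ of $B$ and the fields $E_a$ of the Killing frames. A component of $T$ can be nonzero only if all three fields belong to the same $N_\nu$. It then equals $g_\nu([E_a,E_{a'}],E_{a''})/V_\nu$, which is skew in $a',a''$ because $E_a$ is a Killing field. So the frame is skew. The space $\cF$ contains the columns of the Stäckel matrix of $B$, extended by zeros. For each $E_a$ on $N_\nu$ it also contains the tuple with $f_a=g_\nu(E_a,E_a)$, $f_b=-U_{\nu b}$ and all other entries zero. Thus $\dim\cF=n$, and Lemma \ref{dual} gives (b).

Now assume (a). By Lemmas \ref{geod} and \ref{rank}, the adapted frame is skew and $\dim\cF=n$. We derive (c) in four steps. Let $O_k$ be the open set where $T_{ijk}\ne0$ for some $i,j$. The mirror $\pi_k$ is integrable exactly when $O_k$ is empty.

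\smallskip
{\it Step 1: on $O_k$ one has}
\begin{equation}\label{const}
X_kh_l=0,\qquad l=1,\dots,n.
\end{equation}
Let $i,j,k$ be distinct and $f\in\cF$. Then $X_if_k=X_jf_k=0$, and (\ref{F2}) gives
$$
0=[X_i,X_j]f_k=T_{ijk}h_kX_kf_k=-T_{ijk}\sum_lX_k(h_l)f_l .
$$
The value of $f$ at a point is arbitrary, and (\ref{const}) follows.

\smallskip
{\it Step 2: the set $O_k$ is either empty or the whole neighbourhood.} Put
$$
S(i,j,l;k)=X_lT_{ijk}+X_iT_{jlk}+X_jT_{lik}.
$$
The $X_k$-component of the Jacobi identity for $X_i,X_j,X_l$ is
\begin{equation}\label{jacobi}
S(i,j,l;k)=-\sum_{cycl(i,j,l)}\Big(T_{ijk}\,X_l\ln|h_k|+\sum_mh_mT_{ijm}T_{lmk}\Big).
\end{equation}
Skew-symmetry of $T$ gives the identity
$$
3X_lT_{ijk}=S(i,j,l;k)+2S(i,j,k;l)-S(j,l,k;i)-S(l,i,k;j).
$$
Substitute (\ref{jacobi}) into the four terms on the right. Each resulting summand contains either a component of $T$ with an index $k$, or a derivative $X_k\ln|h_r|$. The latter vanishes on $O_k$. So for fixed $k$, the vector $t=(T_{ijk})_{i,j}$ satisfies on $O_k$ a linear system $dt=\Lambda t$, where $\Lambda$ is smooth on the whole neighbourhood. Along a path starting in $O_k$, up to its first exit from $O_k$, the vector $t$ is a nonzero solution of a homogeneous linear ODE. It cannot vanish at the exit point. Hence no path leaves $O_k$.

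\smallskip
{\it Step 3: the product structure.} Let $\cB$ be the set of indices $b$ with $O_b=\emptyset$, and let $\cA$ be its complement. We write $a,a',a''$ for elements of $\cA$. A component of $T$ with an index in $\cB$ is zero. So each $X_b$ commutes with the whole frame, and the $X_a$ span an integrable distribution. Take a leaf $N$ of this distribution and move it by the flows of the $X_b$. We get $M=B\times N$, with points $(x,y)$, where $X_b=\partial/\partial x^b$ and the $X_a$ are vector fields on $N$ independent of $x$. By Steps 1 and 2, all $h_l$ depend on $x$ only.

Split $\cA$ into classes $\cA_1,\dots,\cA_s$, putting $a$ and $a'$ in one class if $h_a/h_{a'}$ is constant. Suppose that $T_{aa'a''}(x_0,y_0)\ne0$. The functions
$$
h_aT_{aa'a''},\qquad h_{a'}T_{aa'a''},\qquad h_{a''}T_{aa'a''}
$$
are structure functions of the frame on $N$, so they are nonzero constants on $B\times\{y_0\}$. Taking ratios, we see that $a,a',a''$ lie in one class. Therefore fields from different classes commute, and each class spans an integrable distribution. It follows that $N=N_1\times\dots\times N_s$, where the $X_a$ with $a\in\cA_\nu$ form a frame on $N_\nu$.

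For $a\in\cA_\nu$ write $h_a=\eta_aV_\nu(x)$ with constants $\eta_a$. Then (\ref{warped}) holds with
$$
g_B=\sum_{b\in\cB}\frac{(dx^b)^2}{h_b},\qquad g_\nu=\sum_{a\in\cA_\nu}\frac{(\theta^a)^2}{\eta_a}.
$$
The products $g_\nu(X_{a'},X_{a''})$ are constant, and $g_\nu([X_a,X_{a'}],X_{a''})=V_\nu T_{aa'a''}$ is skew in $a',a''$. So the fields $\sqrt{|\eta_a|}\,X_a$ form a Killing frame of $g_\nu$.

\smallskip
{\it Step 4: the base and the potentials.} Let $f\in\cF$. By (\ref{F}), (\ref{F2}) and (\ref{const}), each $f_a$ is constant and $f_b=f_b(x^b)$. Evaluation at a point is an isomorphism $\cF\to\mathbb R^n$. Hence the tuples with all $f_a=0$ form a space of dimension $\dim B$, and a basis of it gives an invertible matrix satisfying (\ref{stackel}) for $g_B$. Next, fix $a$ and take $f\in\cF$ with $f_{a'}=\delta_{aa'}$. Then $h_a+\sum_bh_bf_b(x^b)$ is constant, so $h_a$ is a separable potential of $g_B$. This proves (c).

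\smallskip
It remains to prove the last claim. If all mirrors are integrable, then $\cA=\emptyset$ and $s=0$. If $s=0$, then $\cK$ is the space of Stäckel integrals, which are known to commute \cite{E-34}. If some mirror is not integrable, choose $a,a'$ with $[X_a,X_{a'}]\ne0$. By (\ref{flow}) and (\ref{const}), both $u_a^2$ and $u_{a'}^2$ belong to $\cK$. Their Poisson bracket is $\pm4u_au_{a'}\sum_kh_kT_{aa'k}u_k\ne0$.
\epf

\noindent{\bf Remark.} Suppose that $g$ is Riemannian and has $n$ linearly independent quadratic integrals whose Killing tensors commute as operators at each point. On a dense open set, their common eigenspaces have locally constant dimensions, so smooth diagonalizing frames exist there. Killing tensors are determined by a finite jet, so they stay independent on open subsets. Thus Theorems \ref{class} and \ref{threshold} apply near every point of this set.

\section{Existence of Stäckel coordinates without involutivity}

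\begin{lemma}\label{blocks}
Let $g_B,g_1,\dots,g_s$ be Stäckel metrics, and let $V_\nu$ be nowhere vanishing separable potentials of $g_B$. Then (\ref{warped}) is a Stäckel metric.
\end{lemma}
{\it Proof:} Let $V_\nu=c_\nu+\sum_bh_bU_{\nu b}(x^b)$. Extend the columns of the Stäckel matrix of $g_B$ by zeros. Take a column of the Stäckel matrix of $g_\nu$, and let $d$ be its constant in (\ref{stackel}). Extend it by $-d\,U_{\nu b}$ in the rows of $B$ and by zeros elsewhere. It then satisfies (\ref{stackel}) for $g$, with constant $d\,c_\nu$. The resulting matrix is block triangular with invertible diagonal blocks.
\epf

A metric of constant curvature has locally the form $\pm dt^2+g'/V(t)$ with $g'$ of constant curvature. So the lemma gives, by induction, the classical fact that such a metric is of Stäckel type near every point.

\subsection{Definite metrics}

We use the following theorem of Cartan and Schouten \cite{CS-26}: {\it a Riemannian manifold with a Killing frame is locally isometric to a product of a Euclidean space, compact simple Lie groups with bi-invariant metrics, and round 7-spheres.} Proofs for complete simply connected manifolds are in \cite{W-72,AF-10}. They cover the local case, because the manifold is locally symmetric \cite[Theorem 3.6]{DN-68} and the frame extends analytically to the simply connected symmetric model. All the listed spaces do have Killing frames. On a group one takes left-invariant fields, and on $S^7$ the multiplications by the imaginary octonion units.

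\begin{theorem}\label{riem}
A Riemannian metric satisfies (b) for some frame if and only if it has locally the form (\ref{warped}), with $g_B$ and $V_\nu$ as in (c), where each $N_\nu$ is a line, a round $S^3$, a round $S^7$, or a compact simple Lie group of rank at least two with a bi-invariant metric. If no group of rank at least two occurs, then the metric (\ref{warped}) is of Stäckel type near every point. Otherwise it has no orthogonal coordinates on any open set.
\end{theorem}

In orthogonal coordinates one has $R_{ijkl}=0$ for distinct indices. This obstruction was applied to symmetric spaces of rank one in \cite{GM-20,BDMN-25}. To apply it here we need an algebraic fact.

\begin{lemma}\label{lie}
Let $\mathfrak g$ be a compact simple Lie algebra of rank at least two, with an invariant scalar product, and let $x,y\in\mathfrak g$. If $\langle[x,y],[z,z']\rangle=0$ for all $z,z'$ orthogonal to both $x$ and $y$, then $[x,y]=0$.
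\end{lemma}
{\it Proof:} Suppose that $v=[x,y]\ne0$, and let $P$ be the plane spanned by $x,y$. The hypothesis says that $\ad_v(P^\perp)\subset P$. So the image of $\ad_v$ lies in $P+\ad_v(P)$. Its dimension is at most four, and in case of equality it contains $P$.

Choose a Cartan subalgebra containing $v$. The rank of $\ad_v$ is the number of elements of the set $\Phi_v$ of roots that do not vanish on $v$. The reflection in a root either preserves $\Phi_v$ or is a reflection in an element of $\Phi_v$. So the span of $\Phi_v$ is invariant under the Weyl group, and by irreducibility $\Phi_v$ spans the dual of the Cartan subalgebra. Hence $2\operatorname{rk}\mathfrak g\le|\Phi_v|\le4$. Thus $\operatorname{rk}\mathfrak g=2$, and $x,y$ lie in the image of $\ad_v$.

In rank two at most two roots vanish on $v$, so there are at most six roots. Therefore $\mathfrak g=\mathfrak{su}(3)$, and we may assume that $v$ is a multiple of $\operatorname{diag}(i,i,-2i)$. Then
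$$
x=\begin{pmatrix}0&\xi\\-\xi^*&0\end{pmatrix},\qquad y=\begin{pmatrix}0&\eta\\-\eta^*&0\end{pmatrix},\qquad \xi,\eta\in\mathbb C^2 .
$$
The upper left block $\eta\xi^*-\xi\eta^*$ of $[x,y]$ must be a nonzero scalar matrix. But $\zeta^*(\eta\xi^*-\xi\eta^*)\zeta=0$ for a nonzero $\zeta\in\mathbb C^2$ with $\xi^*\zeta=0$. This is a contradiction.
\epf

\noindent{\bf Proof of Theorem \ref{riem}:} The first claim follows from Theorem \ref{class}, after splitting the fibres by the Cartan--Schouten theorem. Here we use that a compact simple group of rank one is locally $S^3$. The second claim follows from Lemma \ref{blocks}.

Suppose that some fibre $N$ is a group of rank at least two, and that $e_1,\dots,e_n$ is the basis of an orthogonal coordinate system at some point. Regard $M$ as a warped product with fibre $N$ over the product of the other factors. Let $x_i\in\mathfrak g$ be the vertical component of $e_i$. Fix $i\ne j$, and let $z,z'$ be vertical vectors orthogonal to $x_i$ and $x_j$. They are then orthogonal to $e_i$ and $e_j$, so $R(z,z',e_i,e_j)=0$.

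By the curvature formulas for warped products \cite[Proposition 7.42]{O-83}, the operator $R(z,z')$ annihilates horizontal vectors. On vertical vectors it differs from $R^N(z,z')$ by a multiple of $z\wedge z'$. Hence
$$
0=R^N(z,z',x_i,x_j)=\pm\tfrac14\langle[x_i,x_j],[z,z']\rangle .
$$
By Lemma \ref{lie} all the $x_i$ commute. This is impossible, because they span $\mathfrak g$.
\epf

\subsection{Indefinite metrics}

Let $E$ be a plane with a scalar product of any signature, and let $J$ be an invertible skew-symmetric operator on $E$. Then $\langle JX,JY\rangle=\kappa\langle X,Y\rangle$ with $\kappa\ne0$. The {\it oscillator algebra} is $\mathbb RD\oplus E\oplus\mathbb RZ$, where $Z$ is central and
$$
[D,X]=JX,\qquad [X,Y]=\langle JX,Y\rangle Z,\qquad X,Y\in E .
$$
Declare $D$ and $Z$ to be null and orthogonal to $E$, with $\langle D,Z\rangle=1$. This scalar product is invariant. It defines a bi-invariant metric, of signature $(3,1)$, $(2,2)$ or $(1,3)$, on the corresponding group. A left-invariant orthonormal frame is a Killing frame, so this {\it oscillator metric} satisfies (b).

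\begin{proposition}\label{osc}
An oscillator metric is not of Stäckel type on any open set.
\end{proposition}
{\it Proof:} The field $Z$ is parallel, so $\ell=g(Z,\cdot)=d\psi$ for a function $\psi$ with zero Hessian and nonzero null gradient. From the brackets we get
$$
\begin{aligned}
\pm4R(A,A',C,C')&=\langle[A,A'],[C,C']\rangle\\
&=\kappa\,\langle\ell(A)A'-\ell(A')A,\ \ell(C)C'-\ell(C')C\rangle .
\end{aligned}
$$
Suppose that $x^1,\dots,x^4$ are Stäckel coordinates, and denote derivatives of $\psi$ by subscripts. Below, $i,j,k$ are distinct. The last formula gives $R_{ijik}=\pm\frac\kappa4g_{ii}\psi_j\psi_k$. On the other hand, with $L_i=|h_i|^{-1/2}$, the curvature of a diagonal metric satisfies (see \cite{E-34})
$$
\pm\frac{R_{ijik}}{g_{ii}}=\frac{\partial_j\partial_kL_i-\partial_k\ln L_j\,\partial_jL_i-\partial_j\ln L_k\,\partial_kL_i}{L_i}=-\frac34\,\partial_jb_{ki},
$$
where the second equality uses (\ref{LC}). The signs depend only on the convention for $R$. So there is a constant $c\ne0$ such that
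\begin{equation}\label{curv}
\partial_jb_{ki}=c\,\psi_j\psi_k .
\end{equation}
The off-diagonal components of the Hessian give
\begin{equation}\label{hess}
-2\psi_{jk}=b_{kj}\psi_j+b_{jk}\psi_k .
\end{equation}
By (\ref{LC}), $\partial_ib_{ji}=b_{ij}b_{ji}$. Differentiating by $x^k$ and using (\ref{curv}) and (\ref{hess}), we get
$$
\partial_i\partial_j\partial_k\ln|h_i|=c\,\psi_k(b_{ji}\psi_i+b_{ij}\psi_j)=-2c\,\psi_k\psi_{ij}.
$$
By symmetry this also equals $-2c\,\psi_j\psi_{ik}$. By (\ref{curv}) it equals $c(\psi_k\psi_{ij}+\psi_j\psi_{ik})$. Therefore $\psi_k\psi_{ij}=0$.

Shrink the domain so that each $\psi_i$ vanishes either identically or nowhere. At least two of them are nonzero, since $d\psi$ is null. Suppose that $\psi_i,\psi_j,\psi_k$ are all nonzero. Then $\psi_{ij}=\psi_{ik}=\psi_{jk}=0$, and differentiating (\ref{hess}) by $x^i$ gives $2c\,\psi_i\psi_j\psi_k=0$, a contradiction. So we may assume that $\psi=\psi(x^1,x^2)$ with $\psi_1\psi_2\ne0$.

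From now on keep $x^3,x^4$ fixed. Since $d\psi$ is null and $\nabla_3\nabla_3\psi=0$,
$$
h_1\psi_1^2+h_2\psi_2^2=0,\qquad h_1\psi_1b_{13}+h_2\psi_2b_{23}=0 .
$$
Hence $b_{13}=G\psi_1$ and $b_{23}=G\psi_2$ for some function $G$. This says that $d\ln|h_3|=G\,d\psi$, so $G=G(\psi)$. Put $\mu=\psi_{12}/(\psi_1\psi_2)$. We compute $\partial_2b_{13}$ directly, by (\ref{curv}), and by (\ref{LC}) together with (\ref{hess}). The result is
\begin{equation}\label{G}
G'+\mu G=c=-2\mu G-G^2 .
\end{equation}
In particular $G\ne0$, $\mu$ is a function of $\psi$, and $2G'=G^2+3c$.

Let $r(\psi)$ be a non-constant solution of $r''+\mu r'=0$. Then $\partial_1\partial_2r(\psi)=0$. So after reparametrizing $x^1$ and $x^2$, which changes neither $G$ nor $\mu$, we have $\psi=U(x^1+x^2)$ and $h_2=-h_1$. Put $\lambda=1/h_1$. Equation (\ref{hess}) becomes $(\partial_1+\partial_2)(\lambda/U')=0$, so $\lambda=U'\chi(x^1-x^2)$. The equation $\partial_1b_{21}=b_{12}b_{21}$ becomes $\partial_1\partial_2\lambda=0$, that is, $U'''/U'=\chi''/\chi$. Both sides must be constant. Integrating twice, we get $(U')^2=q(U)$ for a nonzero polynomial $q$ of degree at most two.

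Thus $\mu=q'(\psi)/2q(\psi)$ is rational, and by (\ref{G}) the function $G$ is algebraic. The non-constant solutions of $2G'=G^2+3c$ are multiples of $\tan$, $\tanh$ or $\coth$ of a linear function, and these are not algebraic. So $G$ is constant, and $\mu=c/G$ is a nonzero constant. Then $q'=2\mu q$, which is impossible for a nonzero polynomial.
\epf

The next lemma raises the dimension of a counterexample.

\begin{lemma}\label{raise}
Suppose that $(N,g_N)$ satisfies (b) and is not of Stäckel type on any open set. Then the same holds for both metrics $g=\pm dt^2+g_N/(1+t^2)$.
\end{lemma}
{\it Proof:} Changing the signs of $g$ and $g_N$ if necessary, we may take the plus sign. Put $V=1+t^2$ and $W=t+t^3/3$. The Hamiltonian is $H=\frac12p^2+VH_N$, where $p$ is conjugate to $t$. Together with the given integrals of $g_N$, it provides the integrals required in (b).

Let $K=ap^2+pL+Q$ be a quadratic integral on a product neighbourhood. Here $a,L,Q$ are functions on $T^*N$, depending on $t$, of degrees $0,1,2$ in momenta. Denote by $\delta$ the derivative along the geodesic flow of $g_N$. Splitting $\dot K=0$ in powers of $p$ gives
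$$
a_t=0,\quad L_t=-V\delta a,\quad Q_t=-V\delta L+2aV'H_N,\quad V\delta Q=V'H_NL .
$$
The first three equations give
$$
L=L_0-W\delta a,\qquad Q=Q_0-W\delta L_0+\tfrac12W^2\delta^2a+2aVH_N,
$$
where $L_0,Q_0$ do not depend on $t$. The fourth becomes
$$
\delta Q_0-W\delta^2L_0+\tfrac12W^2\delta^3a+\Big(2V+W\frac{V'}V\Big)H_N\,\delta a-\frac{V'}VH_NL_0=0 .
$$
The five rational functions $1$, $W$, $W^2$, $2V+WV'/V$, $V'/V$ are linearly independent. Indeed, the first three are independent polynomials, while at $t=\pm i$ the fourth has residues $\pm2i/3$ and the fifth has residue $1$. Hence $a$ is constant, $L_0=0$, and $K=2aH+Q_0$ for an integral $Q_0$ of $g_N$.

Suppose that $g$ has Stäckel coordinates $x^1,\dots,x^n$. Their diagonal integrals with $a=0$ form a space of dimension $n-1$, which by Lemma \ref{dual} keeps this dimension at each point. These diagonal tensors annihilate $dt$. So $dt$ has only one nonzero component, say along $dx^1$. Then $x^2,\dots,x^n$ are orthogonal coordinates on a slice $t=const$, and $n-1$ independent integrals of $g_N$ are diagonal in them. By Theorem \ref{class}, $g_N$ is of Stäckel type there, a contradiction.
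\epf

\noindent{\bf Proof of Theorem \ref{threshold}:} A compact simple Lie group of rank at least two has dimension at least eight. So by Theorem \ref{riem}, a definite metric with (b) is of Stäckel type for $n\le7$, and $SU(3)\times\mathbb R^{n-8}$ is a counterexample for $n\ge8$.

Let $n\le3$, with any signature, and take the skew frame of Section \ref{secclass}. If $T=0$, the metric is of Stäckel type by Theorem \ref{class}. Otherwise $n=3$, $\cA=\{1,2,3\}$, and all $h_i$ are constant. The Jacobi identity reads $\sum_kh_kX_k(T_{123})X_k=0$, so $T_{123}$ is constant. This is the case of $SO(3)$ or $SO(2,1)$ met in \cite{A-24}. The metric is bi-invariant and has constant curvature, so it is of Stäckel type.

Finally, Proposition \ref{osc} gives counterexamples in the signatures $(3,1)$, $(2,2)$ and $(1,3)$. Repeated use of Lemma \ref{raise} gives one in every indefinite signature with $n\ge4$.
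\epf

\section{Examples}

\subsection{The bounds in Theorem \ref{web} are optimal}\label{sharp}

In both examples the metric is defined near the origin of $\mathbb R^n$, the mirrors are $dx^i=0$, and we write $x=x^1$, $y=x^2$. In both, all first derivatives of the $h_i$ vanish at the origin, while $\partial_x\partial_yh_1\ne0$ there. So (\ref{LC}) fails, and the mirrors are not tangent to Stäckel coordinate hypersurfaces.

First let $h_1=\frac12+xy$, $h_2=\frac12-xy$, and $h_j=1$ for $j\ge3$. The forms $\sum_i\eps_idx^i$ are closed and of constant length, so they define a symmetric web all of whose fields are geodesic. The constants $f_i$ with $f_1=f_2$ and $f_1+f_3+\dots+f_n=0$ give $n-2$ independent abelian relations $\sigma_i=f_idx^i$. Thus rank $n-2$ is not enough.

Next let
$$
g=(n+2xy+x^2)\Big((1+2xy)\,dx^2+(1+x^2)\,dy^2+\sum_{j\ge3}(dx^j)^2\Big),
$$
where $x^2$ now means the square of $x$, and let $\tau$ be spanned by $\sum_i\partial_i$. The constants $f_i$ with $\sum_if_i=0$ show that the rank is $n-1$. The functions $x+y+x^2y+\sum_{j\ge3}\eps_jx^j$ have gradients of unit length, directed along $\partial_x+\partial_y+\sum_{j\ge3}\eps_j\partial_j$. So $2^{n-2}$ fields of the symmetric web are geodesic, and $n-1$ of them are linearly independent. Thus $n-1$ independent geodesic fields are not enough.

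\subsection{Non-integrable mirrors in Euclidean space}

Identify $\mathbb R^4$ with the quaternions and $\mathbb R^8$ with the octonions, and let $e_a$ be the imaginary units. Away from the origin, the flat metric $dr^2+r^2g_{S^{n-1}}$ has the form (\ref{warped}) with $V=r^{-2}$. The frame consists of the position vector $x$ and the fields $e_ax$. The $n$ integrals are $|p|^2$ and $\langle p,e_ax\rangle^2$. Their generic level sets give symmetric webs of straight lines with weak rank $n-1$. Only the mirror orthogonal to $x$ is integrable, and the rank is zero. So the weak rank cannot replace the rank in Theorem \ref{web}, even for the flat metric.

\section{Concluding remarks}

\subsection{Linear integrals}
By Steps 1 and 2 of Section \ref{secclass}, the normal to each non-integrable mirror is spanned by a Killing field of $g$. So if $g$ has no nonzero local Killing fields, then $n$ linearly independent quadratic integrals that are diagonal in one frame always commute.

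\subsection{Non-diagonalizable integrals}
In indefinite signature, Theorem \ref{class} reduces the classification to that of manifolds with Killing frames, which were studied by Wolf \cite{W-72}. In that signature there are also commuting self-adjoint operators with Jordan blocks or complex eigenvalues, and our results do not cover them. For integrals in involution this case is settled in \cite{BKM-26}. We do not know its analogue without involutivity.

\begin{thebibliography}{99}

\bibitem{A-21} S.I. Agafonov, Quadratic integrals of geodesic flow, webs, and integrable billiards, J. Geom. Phys. 161 (2021), 104041.

\bibitem{A-24} S.I. Agafonov, Integrable geodesic flow in 3D and webs of maximal rank, arXiv:2403.01459.

\bibitem{AM-25} S.I. Agafonov, V.S. Matveev, Integrable geodesic flows with simultaneously diagonalisable quadratic integrals, Arnold Math. J. 11 (2025), no. 4, 1--9.

\bibitem{AF-10} I. Agricola, Th. Friedrich, A note on flat metric connections with antisymmetric torsion, Differential Geom. Appl. 28 (2010), 480--487.

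\bibitem{BCR-02} S. Benenti, C. Chanu, G. Rastelli, Remarks on the connection between the additive separation of the Hamilton--Jacobi equation and the multiplicative separation of the Schrödinger equation. I, J. Math. Phys. 43 (2002), 5183--5222.

\bibitem{BDMN-25} A. Bolsinov, H.R. Dullin, V.S. Matveev, Yu. Nikolayevsky, On separation of variables for symmetric spaces of rank 1, arXiv:2504.04999.

\bibitem{BKM-26} A.V. Bolsinov, A.Yu. Konyaev, V.S. Matveev, Duality of operator Frobenius algebras and solution of Eisenhart--Stäckel problem in the non-diagonal case, arXiv:2604.03195.

\bibitem{CS-26} É. Cartan, J.A. Schouten, On Riemannian geometries admitting an absolute parallelism, Proc. Akad. Wetensch. Amsterdam 29 (1926), 933--946.

\bibitem{DN-68} J.E. D'Atri, H.K. Nickerson, The existence of special orthonormal frames, J. Differential Geom. 2 (1968), 393--409.

\bibitem{E-34} L.P. Eisenhart, Separable systems of Stäckel, Ann. of Math. 35 (1934), 284--305.

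\bibitem{GM-20} P. Gauduchon, A. Moroianu, Non-existence of orthogonal coordinates on the complex and quaternionic projective spaces, J. Geom. Phys. 155 (2020).

\bibitem{KM-80} E.G. Kalnins, W. Miller, Jr., Killing tensors and variable separation for Hamilton--Jacobi and Helmholtz equations, SIAM J. Math. Anal. 11 (1980), 1011--1026.

\bibitem{K-97} K. Kiyohara, Two classes of Riemannian manifolds whose geodesic flows are integrable, Mem. Amer. Math. Soc. 130 (1997).

\bibitem{L-04} T. Levi-Civita, Sulla integrazione della equazione di Hamilton--Jacobi per separazione di variabili, Math. Ann. 59 (1904), 383--397.

\bibitem{O-83} B. O'Neill, Semi-Riemannian Geometry with Applications to Relativity, Academic Press, 1983.

\bibitem{S-91} P. Stäckel, Über die Integration der Hamilton-Jacobischen Differentialgleichung mittelst Separation der Variabeln, Habilitationsschrift, Halle, 1891.

\bibitem{W-72} J.A. Wolf, On the geometry and classification of absolute parallelisms. I, II, J. Differential Geom. 6 (1972), 317--342; 7 (1972), 19--44.

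\end{thebibliography}

\end{document}
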